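\documentclass[12pt]{article}
\usepackage{amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\pf{\noindent{\it Proof.} }
\def\qed{\nopagebreak\hfill{\rule{4pt}{7pt}}\medbreak}
\newcommand{\D}{\mathcal{D}}

\title{$k$-marked Durfee symbols and the reflection principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent {\bf Abstract.} Andrews' $k$-marked Durfee symbols carry $k$
ranks. Ji expressed their joint distribution through the distribution of
Dyson's rank, using bijections based on strict shifted partitions and
balanced parts. We give a short bijective proof of her formula that needs
neither notion. The first vector of a symbol is read as a walk. If the walk
never rises above its final height, we join it to the second vector;
otherwise we reflect its tail. This gives a three-term recurrence, and the
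formula follows by iteration. The same proof applies to $k$-marked odd
Durfee symbols.

\section{Introduction}

For a partition $\lambda$, we write $\lambda_1$ for its largest part,
$l(\lambda)$ for its number of parts and $|\lambda|$ for the sum of its
parts. Dyson's {\it rank} \cite{Dyson} is $\lambda_1-l(\lambda)$, and
$N(m;n)$ counts the partitions of $n$ of rank $m$. Andrews \cite{Andrews}
encoded partitions by the following arrays.

\begin{defi}
A Durfee symbol $(\alpha,\beta)_D$ of $n$ consists of a positive integer $D$
and two possibly empty partitions $\alpha,\beta$ with parts at most $D$, such
that $|\alpha|+|\beta|+D^2=n$. Its rank is $l(\alpha)-l(\beta)$.
\end{defi}

Let $\D_1(m;n)$ count the Durfee symbols of $n$ of rank $m$. Given a
partition of $n\geq1$, let $D$ be the side of its Durfee square, let $\alpha$
list the columns to the right of the square, and let $\beta$ list the rows
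below it. This is Andrews' bijection between partitions and Durfee symbols.
The partition has largest part $D+l(\alpha)$ and has $D+l(\beta)$ parts, so
\begin{equation}\label{square}
\D_1(m;n)=N(m;n)\qquad(n\geq1).
\end{equation}

In order to interpret a symmetrized form of the rank moments of Atkin and
Garvan \cite{AG}, Andrews generalized these symbols as follows.

\begin{defi}\label{marked}
A $k$-marked Durfee symbol of $n$ is an array of partitions
\[
\eta=\left(\begin{array}{cccc}
\alpha^k,&\alpha^{k-1},&\ldots,&\alpha^1\\[2pt]
\beta^k,&\beta^{k-1},&\ldots,&\beta^1
\end{array}\right)_D
\]
with a positive integer subscript $D$, subject to three conditions:
\begin{itemize}
\item[{\rm(1)}] $\alpha^1,\ldots,\alpha^{k-1}$ are nonempty;
\item[{\rm(2)}] if $a_0=1$, $a_i=\alpha^i_1$ for $1\leq i<k$, and $a_k=D$,
then $a_0\leq a_1\leq\cdots\leq a_k$, and all parts of $\alpha^i$ and
$\beta^i$ lie in $[a_{i-1},a_i]$ for $1\leq i\leq k$;
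\item[{\rm(3)}] $\sum_{i=1}^k(|\alpha^i|+|\beta^i|)+D^2=n$.
\end{itemize}
The $i$th vector of $\eta$ is $(\alpha^i,\beta^i)$. The $i$th rank is
$l(\alpha^i)-l(\beta^i)-1$ for $i<k$, and the $k$th rank is
$l(\alpha^k)-l(\beta^k)$.
\end{defi}

The lower bound on the parts of $\alpha^i$ is left implicit in the arXiv
version of \cite{Ji}. It belongs to Andrews' definition, where both rows are
nonincreasing, and it is written out in \cite[Section 2]{CJS}.

Let $\D_k(m_1,\ldots,m_k;n)$ count the $k$-marked Durfee symbols of $n$ with
ranks $m_1,\ldots,m_k$. Our purpose is to give a simple proof of the
following result \cite[Theorem 1.5]{Ji}.

\begin{thm}[Ji]\label{main}
For $k\geq2$, $n\geq0$ and all integers $m_1,\ldots,m_k$,
\begin{equation}\label{main-e}
\D_k(m_1,\ldots,m_k;n)=\sum_{j=0}^{\infty}\binom{j+k-2}{k-2}
N\left(\sum_{i=1}^k|m_i|+2j+k-1;n\right).
\end{equation}
\end{thm}

Ji proved this by passing through an intermediate class, the strict shifted
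symbols. The difficult step is a bijection governed by recursively defined
``balanced parts'', together with the construction of its inverse
\cite[Proposition 2.3, Theorem 2.4, Lemma 2.5]{Ji}. She also showed that,
given Dyson's generating function for $N(m;n)$, the theorem is equivalent to
Andrews' generating function for $\D_k$. This yields an analytic proof, which
rests on the $k$-fold generalization of Watson's transformation. Two
consequences of the theorem have received other combinatorial proofs, as
reported in \cite{CJS}: Boulet and Kur\c{s}ung\"oz \cite{BK} treated the
symmetry in $m_1,\ldots,m_k$, and Kur\c{s}ung\"oz \cite{K} the relation with
the symmetrized rank moments.

Our proof consists of the recurrence \eqref{rec} below, which comes from
cutting a walk at its first visit to a given height. It uses no intermediate
class of symbols, no balanced parts and no generating functions. The tools
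are old. The reflection principle is classical \cite[Chapter III]{Feller},
and exchanging tails is a standard operation on pairs of paths and on
two-rowed arrays; see, for example, \cite{GV,Elizalde}. Writing
$a_1,\ldots,a_{k-1}$ apart from the vectors follows the alternative
description of marked symbols in \cite{BK,K}; compare also \cite{CJS2}. Our
map $\Phi$ is a one-step analogue of Ji's erasure of the marks, and the
reduction to nonnegative ranks is hers \cite[Theorems 2.1 and 2.10]{Ji}.
What we add is the observation that, once equal parts are suitably ordered,
a single cut both inverts the erasure and provides a reflection that makes
balanced parts unnecessary.

Section 2 contains the whole proof of Theorem \ref{main}. In Section 3 we
note that it also covers odd Durfee symbols.

\section{$k$-marked Durfee symbols and signed words}

In this section we rewrite the symbols as sequences of words, prove the
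recurrence, and iterate it.

A {\it word} is a finite, possibly empty, weakly increasing sequence in the
alphabet
\[
1^+<1^-<2^+<2^-<3^+<3^-<\cdots.
\]
The letters $a^+$ and $a^-$ have {\it value} $a$. A word is the same thing as
a pair of partitions $(\alpha,\beta)$: give the parts of $\alpha$ plus signs
and the parts of $\beta$ minus signs, and sort. The {\it rank} $r(w)$ of a
word $w$ is its number of plus signs minus its number of minus signs. Let
$\overline w$ be the word obtained by changing all signs and sorting again,
that is, by exchanging $\alpha$ and $\beta$. This involution keeps the values
and negates the rank.

Given a $k$-marked Durfee symbol, take one copy of the largest part $a_i$ out
of $\alpha^i$ for each $i<k$, and then let $w_i$ be the word of the $i$th
vector for $1\leq i\leq k$. This identifies the $k$-marked Durfee symbols
with the sequences
\[
(w_1,a_1,w_2,a_2,\ldots,a_{k-1},w_k)_D
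\]
in which $1=a_0\leq a_1\leq\cdots\leq a_k=D$ and $w_i$ is any word with
values in $[a_{i-1},a_i]$. For every $i$, including $i=k$, the $i$th rank is
now $r(w_i)$.

We say that a word {\it reaches} $h$ if one of its prefixes, possibly the
whole word, has rank $h$. The ranks of the successive prefixes form a walk
from $0$ with steps $\pm1$. Hence, for $h\geq1$, every word of rank at least
$h$ reaches $h$.

\begin{lem}\label{cut}
Let $m\geq0$. Consider the triples $(u,a,v)$ of two words $u,v$ and a
positive integer $a$ such that
\begin{itemize}
\item[{\rm(i)}] $u$ has rank $m$ and does not reach $m+1$;
\item[{\rm(ii)}] the values in $u$ are at most $a$, and those in $v$ are at
least $a$.
\end{itemize}
Concatenation $(u,a,v)\mapsto u\,a^+v$ is a bijection from these triples onto
the words that reach $m+1$.
\end{lem}

\pf In such a triple, $u$ cannot end with a minus letter, since deleting that
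letter would leave a prefix of rank $m+1$. So $u$ is empty or ends with some
$b^+\leq a^+$. Every letter of $v$ is at least $a^+$. Thus $u\,a^+v$ is
weakly increasing, so it is a word. Its shortest prefix of rank $m+1$ is
$u\,a^+$, so it determines the triple. Conversely, if a word reaches $m+1$,
then its shortest prefix of rank $m+1$ ends with a plus letter, and cutting
at that letter gives a triple satisfying (i) and (ii). \qed

\begin{thm}\label{recurrence}
For $k\geq2$ and $m_1,m_2\geq0$,
\begin{equation}\label{rec}
\begin{split}
\D_k(m_1,m_2,\ldots,m_k;n)
={}&\D_{k-1}(m_1+m_2+1,m_3,\ldots,m_k;n)\\
&+\D_k(m_1+2,m_2,\ldots,m_k;n).
\end{split}
\end{equation}
\end{thm}

\pf We divide the symbols counted on the left into two classes, and use
Lemma \ref{cut} with $m=m_1$ for both.

{\bf The joining map $\Phi$.} Suppose that $w_1$ does not reach $m_1+1$.
Replace the three entries $w_1,a_1,w_2$ by the single word $w_1a_1^+w_2$,
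which has rank $m_1+m_2+1$ and values at most $a_2$. Since $m_2\geq0$, every
word with these two properties reaches $m_1+1$, and so by the lemma it arises
exactly once. Hence this class is counted by the first term on the right.

{\bf The reflection $\Psi$.} Suppose that $w_1$ reaches $m_1+1$. By the
lemma, the words of rank $m_1$ that reach $m_1+1$ correspond to the triples
$(u,a,v)$ with $r(v)=-1$. The words of rank $m_1+2$ all reach $m_1+1$, so
they correspond to the triples with $r(v)=1$. Conditions (i) and (ii) do not
involve the signs in $v$. Therefore
\[
u\,a^+v\longmapsto u\,a^+\overline v
\]
is a bijection between these two sets of words, and it keeps the values.
Applying it to $w_1$ shows that this class is counted by the second term.

Neither map changes $D$ or the multiset of parts of the symbol, so both
preserve $n$. \qed

\noindent{\it Proof of Theorem \ref{main}.} Both sides vanish for $n=0$, so
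let $n\geq1$. Replacing $w_i$ by $\overline{w_i}$ negates the $i$th rank and
fixes the others, so we may assume that all $m_i\geq0$. Apply \eqref{rec}
repeatedly to its own last term, which vanishes once its first argument
exceeds $n$. We obtain
\[
\D_k(m_1,\ldots,m_k;n)
=\sum_{t\geq0}\D_{k-1}(m_1+m_2+2t+1,m_3,\ldots,m_k;n).
\]
Using this identity $k-1$ times gives
\[
\D_k(m_1,\ldots,m_k;n)=\sum_{t_1,\ldots,t_{k-1}\geq0}
\D_1\left(\sum_{i=1}^km_i+2\sum_{i=1}^{k-1}t_i+k-1;n\right).
\]
Exactly $\binom{j+k-2}{k-2}$ of the tuples $(t_1,\ldots,t_{k-1})$ have sum
$j$, and \eqref{main-e} follows from \eqref{square}. \qed

As an example, take the $2$-marked Durfee symbol of $43$
\[
\eta=\left(\begin{array}{cc}
(4,4),&(3,3,2,2)\\
(3),&(3,2,1)
\end{array}\right)_4,
\]
whose ranks are $m_1=0$ and $m_2=1$. The iteration runs as follows, where the
letter at which $\Psi$ cuts is underlined.
\[
\begin{array}{cll}
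&(1^-2^+\underline{2^+}\,2^-3^+3^-,\ 3,\ 3^-4^+4^+)_4
&\quad\text{ranks }0,1,\\[4pt]
\stackrel{\Psi}{\longmapsto}
&(1^-2^+2^+2^+\underline{3^+}\,3^-,\ 3,\ 3^-4^+4^+)_4
&\quad\text{ranks }2,1,\\[4pt]
\stackrel{\Psi}{\longmapsto}
&(1^-2^+2^+2^+3^+3^+,\ 3,\ 3^-4^+4^+)_4
&\quad\text{ranks }4,1,\\[4pt]
\stackrel{\Phi}{\longmapsto}
&(1^-2^+2^+2^+3^+3^+3^+3^-4^+4^+)_4
&\quad\text{rank }6.
\end{array}
\]
There are $j=2$ reflections, and the resulting Durfee symbol
\[
\left(\begin{array}{cccccccc}
4&4&3&3&3&2&2&2\\
3&1
\end{array}\right)_4
\]
of $43$ has rank $m_1+m_2+2j+1=6$.

\section{$k$-marked odd Durfee symbols}

Andrews \cite{Andrews} also considered a variant with odd parts.

\begin{defi}
A $k$-marked odd Durfee symbol of $n$ and its ranks are defined as in
Definition \ref{marked}, with these changes: all parts are odd, $D\geq0$,
$a_k=2D+1$, and $D^2$ is replaced by $2D^2+2D+1$ in condition {\rm(3)}.
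\end{defi}

Let $\D^0_k(m_1,\ldots,m_k;n)$ count these symbols according to their ranks.
The odd counterpart of Theorem \ref{main} is \cite[Theorem 4.8]{Ji}.

\begin{thm}[Ji]
For $k\geq2$, $n\geq0$ and all integers $m_1,\ldots,m_k$,
\[
\D^0_k(m_1,\ldots,m_k;n)=\sum_{j=0}^{\infty}\binom{j+k-2}{k-2}
\D^0_1\left(\sum_{i=1}^k|m_i|+2j+k-1;n\right).
\]
\end{thm}

\pf The maps $\Phi$, $\Psi$ and $w_i\mapsto\overline{w_i}$ use $a_k$ only as
an upper bound for the parts, and they preserve the subscript and the
multiset of parts. In particular, they and their inverses keep all parts odd
and preserve $n$. Hence $\D^0_k$ is unchanged when any $m_i$ is negated, and
it satisfies \eqref{rec}. The iteration in the proof of Theorem \ref{main}
now gives the formula. \qed

\end{document}
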